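\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hilb}{\mathbf{Hilb}^n_{p(t)}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ob}{Ob}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The exact degree of the equations of the Hilbert scheme}
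\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m$ not smaller than the Gotzmann number $r$ of $p(t)$, the Hilbert scheme $\Hilb$ is a closed subscheme of a Grassmannian of spaces of forms of degree $m$. In characteristic zero we determine, for all $n$, $p(t)$ and $m\geq r$, the least degree of equations in the Pl\"ucker coordinates that define this subscheme. It is $0$, $1$, $2$ or $3$, and it can be read off the Gotzmann representation of $p(t)$. In particular, we classify the Hilbert schemes that are linear sections of the Grassmannian and those that require cubics. We also show that quadrics always suffice set-theoretically.

This sharpens the bound $\deg p(t)+2$ of Brachat, Lella, Mourrain and Roggero for $m=r$, and the bound $2$ of Evain and Roggero for $m>r$.

Only the list of linear sections depends on the characteristic. For each pair $(r,m)$ we find exactly the characteristics in which it remains valid.
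\end{abstract}

\maketitle

\section*{Introduction}

Grothendieck \cite{Groth} constructed the Hilbert scheme $\bH=\Hilb$ by associating with a subscheme of $\PP^n$ the space of forms of a large degree $m$ that vanish on it. The Hilbert polynomial of a proper non-empty subscheme has a unique expression
\begin{equation}\label{eq:gotz}
p(t)=\sum_{i=1}^{r}\binom{t+a_i-i+1}{a_i},\qquad n>a_1\geq\dots\geq a_r\geq0,
\end{equation}
and by the work of Gotzmann \cite{Gotz} every $m\geq r$ gives a closed embedding of $\bH$ in a Grassmannian $\bG$. Let $\delta$ be the least integer such that forms of degree at most $\delta$ in the Pl\"ucker coordinates define $\bH$ as a subscheme of $\bG$, with $\delta=0$ when $\bH=\bG$.

Several upper bounds for $\delta$ are known. For the minimal embedding $m=r$, Iarrobino and Kleiman \cite{IK} gave determinantal equations of high degree. Haiman and Sturmfels \cite{HS} proved $\delta\leq n+1$, as conjectured by Bayer \cite{Bayer}, and Alonso, Brachat and Mourrain \cite{ABM} found quadratic equations for Hilbert schemes of points. Brachat, Lella, Mourrain and Roggero \cite[Theorem 6.5]{BLMR} proved $\delta\leq\deg p(t)+2$ in characteristic zero. Later, Evain and Roggero \cite{ER} obtained $\delta\leq2$ for $m>r$ in any characteristic, and showed by an example that this fails for $m=r$. Hyeon and Park \cite{HP} proved that $\bH$ lies in a hyperplane if $m>r$ and $p(t)$ is not constant.

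\medskip

In this paper we compute $\delta$. In characteristic zero the answer is the following (Theorem \ref{th:main}):
\begin{itemize}
\item $\delta=0$ if $m=r$ and either $r=1$ or $a_r=n-1$;
\item $\delta=3$ if $m=r$ and $a_i=a_r+1$ for some $i$;
\item outside these two cases, $\delta=1$ if $a_r\geq1$, or if $m=r$ and $a_{r-1}=n-1$;
\item $\delta=2$ in all remaining cases.
\end{itemize}
In each case we give explicit equations of degree at most $\delta$. The least degree of equations that define $\bH$ as a set is $\min(\delta,2)$.

In characteristic $\pi>0$ the only possible change is that the value $1$ may become $2$. For given $r$ and $m$, this happens for some Hilbert scheme if, and only if, $m\geq\pi\cdot\max(1,m-r)$ (Proposition \ref{prop:frob}). In that range we do not decide between $1$ and $2$ for every individual polynomial.

\medskip

Our equations bound the rank of $z_1W+\dots+z_lW$ after restriction to a linear subspace, where $W\in\bG$ and the $z_i$ are linear forms. Three ideas are borrowed. The conversion of such rank conditions into equations of degree $l$ comes from \cite{Bayer,HS,BLMR}. The use of the linear group and of Borel-fixed points to check equations comes from \cite{BLMR}. The use of Green's restriction theorem, and of the condition that $(W:z)$ be independent of $z$, comes from \cite{ER}. Geometric consequences of equality in Green's theorem go back to \cite[Theorems 3 and 4]{Green}; see \cite{BZ} for the role of the characteristic there.

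The main new point is that the quadrics define the correct set and can fail to define the correct scheme only at points that degenerate to the lexicographic point. Since that point is smooth, the problem reduces to a tangent space computation, which we carry out.

\medskip

Section \ref{sec:not} fixes the notation and states the classical results we use. Section \ref{sec:lex} contains the reduction to the lexicographic point. We introduce the equations in Section \ref{sec:rank}, study those of degree two and three in Section \ref{sec:quad}, and compute their tangent spaces in Section \ref{sec:tan}. Section \ref{sec:borel} deals with the Borel-fixed solutions of the linear equations. In Section \ref{sec:eq} we prove the lower bounds and the main theorem, and in Section \ref{sec:ex} we give some examples.

\section{Notation}\label{sec:not}

Let $k$ be a field of characteristic $\pi\geq0$. Since $\delta$ does not change under field extension, we assume that $k$ is algebraically closed. Let $S=k[x_0,\dots,x_n]$, with $x_0>\dots>x_n$, and let $V=S_1$. We call the integers $a_i$ in \eqref{eq:gotz} the \emph{exponents} of $p(t)$; their number $r$ is the Gotzmann number. We fix $m\geq r$ and set $q(t)=\dim S_t-p(t)$. Then $\bG$ is the Grassmannian of subspaces of $S_m$ of dimension $q(m)$. In inductive arguments we also allow $p=0$; in that case $r=0$ and $\bH=\bG$ is a point.

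Set $p_0=p$ and $p_{j+1}(t)=p_j(t)-p_j(t-1)$. The exponents of $p_j$ are the non-negative numbers among the $a_i-j$. A superscript $(j)$ marks the objects attached to $(n-j,p_j,m)$ instead of $(n,p,m)$. Put $q_j(t)=\binom{t+n-j}{n-j}-p_j(t)$ for $j\leq n$, and $q_{n+1}=0$. Then
\begin{equation}\label{eq:q}
q_j(t)-q_{j+1}(t)=q_j(t-1).
\end{equation}

Let $e_i$ be the number of exponents equal to $n-1-i$. Let $g_i=x_0^{e_0}\cdots x_i^{e_i}$, $g_{-1}=1$ and $\kappa=n-1-a_r$. The saturated lexicographic ideal with Hilbert polynomial $p(t)$ is
\[
L=(x_0g_0,\ x_1g_1,\ \dots,\ x_{\kappa-1}g_{\kappa-1},\ g_\kappa),
\]
see \cite{RS}; if $p=0$ it is $S$. The space $L_m$ is spanned by the terms that are lexicographically at least $g_\kappa x_n^{m-r}$. We write $T_L$ for tangent spaces at the point $L_m$.

The letter $A$ denotes a local Artinian $k$-algebra with residue field $k$. Inclusions between closed subschemes of $\bG$ can be tested on $A$-points. An $A$-point of $\bG$ is a free direct summand $\cW\subseteq A\otimes S_m$, and we write $W\subseteq S_m$ for its reduction. A map of free $A$-modules has \emph{rank at most} $\rho$ if its minors of order $\rho+1$ vanish. If moreover its reduction has rank $\rho$, we say that it has \emph{constant rank}. Its kernel and image are then free direct summands lifting those of the reduction.

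\begin{theorem}\label{th:classical}
\begin{enumerate}[(i)]
\item \emph{(Macaulay, Gotzmann; see \cite[Sections 4.2, 4.3]{BH}.)} Every homogeneous ideal has the Hilbert function of a lexicographic ideal. If $W\subseteq S_t$ and $W'$ is the lexicographic segment of the same dimension, then $\dim S_lW\geq\dim S_lW'$. Equality for $l=1$ implies equality for all $l$.
\item \emph{(\cite{Gotz}, \cite{IK}, \cite[Section 4]{HS}.)} Saturated ideals with Hilbert polynomial $p(t)$ are $r$-regular. A point $\cW\in\bG(A)$ is in $\bH(A)$ if, and only if, $(A\otimes S_{m+1})/V\cW$ is free of rank $p(m+1)$.
\item \emph{(\cite[Theorem 1]{Green}.)} If $W\in\bG(k)$ and $z\in V$ is general, the image of $W$ in $S/(z)$ has dimension at least $q_1(m)$.
\item \emph{(\cite[Theorem 1.4]{RS}.)} $\bH$ is smooth at $L_m$.
\end{enumerate}
\end{theorem}

If $W\in\bH(k)$, the condition in (ii) says that every \emph{linear syzygy} of $W$, that is, every element of $\ker(V\otimes W\to S_{m+1})$, lifts to one of $\cW$. Recall also that, if $I$ is $t$-regular, then $I_{\geq t}$ is generated by $I_t$ and presented by the linear syzygies of $I_t$.

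\section{The lexicographic point}\label{sec:lex}

Following \cite{MH}, we call a homogeneous ideal \emph{critical} if it has the Hilbert function of $L$. A point of $\bH$ is critical if it is the degree $m$ part of a critical ideal. The next two lemmas are essentially known (compare \cite{MH,Nagel,SS}); we prove them in the form we need.

\begin{lemma}\label{lem:critical}
A critical ideal $I$ is contained in a principal ideal with a generator of degree $e_0$. In suitable coordinates, its lexicographic initial ideal is $L$.
\end{lemma}

\begin{proof}
Write $I=fI^\circ$, where $f$ is the greatest common divisor of $I$. The coefficient of $t^{n-1}$ in $p(t)$ shows that $\deg f=e_0$. We have $L=x_0^{e_0}\big((x_0)+\widetilde L\big)$, where $\widetilde L\subseteq k[x_1,\dots,x_n]$ is the lexicographic ideal for the exponents smaller than $n-1$. Thus $I^\circ$ has the Hilbert function of $(x_0)+\widetilde L$, and we may assume $x_0\in I^\circ$. By induction on $n$, we may also assume that $I^\circ/(x_0)$ has initial ideal $\widetilde L$. A general substitution $x_i\mapsto x_i+c_ix_0$, $i\geq1$, fixes $I^\circ$ and makes $x_0^{e_0}$ the leading term of $f$.
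\end{proof}

\begin{lemma}\label{lem:reg}
Let $I$ be the saturated ideal of a point of $\bH$. If $a_r\geq1$, or if $I$ is not $(r-1)$-regular, then $I$ is critical.
\end{lemma}

\begin{proof}
Let $s$ be the number of exponents equal to $0$, and let $\rho=r-s$. Take a general $z\in V$. By Theorem \ref{th:classical}(i), the Hilbert function of $S/(I,z)$ is at least that of $k[x_0,\dots,x_{n-1}]/L^{(1)}$. Summing over degrees, we see that
\[
\eta(t)=\dim(S/I)_t-\dim(S/L^{(1)}S)_t
\]
is non-negative and non-decreasing. The ideal $L^{(1)}S$ is the lexicographic ideal of $p(t)-s$, so $\eta(t)=s$ for $t\gg0$. If $s=0$, then $\eta=0$ and we are done.

Let $s\geq1$, and let $\cI$ be the sheaf of $I$. Its restriction to $z=0$ is $\rho$-regular. By the argument of \cite[Lecture 14]{Mum}, $H^i(\cI(t))=0$ for $i\geq2$ and $t\geq\rho-i$, and from $t=\rho-1$ on $h^1(\cI(t))$ decreases strictly until it vanishes. In that range $h^1(\cI(t))=s-\eta(t)\leq s$. If $I$ is not $(r-1)$-regular, then $h^1(\cI(\rho+s-2))\neq0$. This forces $\eta(\rho-1+i)=i$ for $0\leq i\leq s$, which determines $\eta$. The same argument applies to $L$, which has a minimal generator of degree $r$. So $I$ and $L$ have the same Hilbert function.
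\end{proof}

\begin{proposition}\label{prop:criterion}
$\bH$ is smooth at its critical points. If $\bZ\supseteq\bH$ is a $\GL(V)$-stable closed subscheme of $\bG$ with $T_L\bZ=T_L\bH$, then $\bZ=\bH$ near every critical point.
\end{proposition}

\begin{proof}
Both assertions hold at $L_m$ by Theorem \ref{th:classical}(iv). Each of them holds on a $\GL(V)$-stable open set, and by Lemma \ref{lem:critical} the orbit closure of a critical point contains $L_m$.
\end{proof}

\section{Extensors and rank conditions}\label{sec:rank}

\begin{lemma}[{cf.\ \cite[Section 4]{HS}, \cite[Sections 5, 6]{BLMR}}]\label{lem:ext}
Let $\alpha_1,\dots,\alpha_l\colon S_m\to M$ be $k$-linear maps. The subscheme of $\bG$ on which $\sum\alpha_i\colon\cW^{\oplus l}\to A\otimes M$ has rank at most $\rho$ is defined by forms of degree at most $l$ in the Pl\"ucker coordinates.
\end{lemma}

\begin{proof}
For $j\geq1$, the module $\wedge^j\cW$ is generated by the contractions of the Pl\"ucker vector of $\cW$ with the elements of $\wedge^{q(m)-j}S_m^*$. Their coefficients are linear in the Pl\"ucker coordinates. The rank condition is the vanishing of all products $(\wedge^{j_1}\alpha_1)(\omega_1)\wedge\dots\wedge(\wedge^{j_l}\alpha_l)(\omega_l)$ with $\sum j_i=\rho+1$, where $\omega_i\in\wedge^{j_i}\cW$ is such a generator and the factors with $j_i=0$ are omitted.
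\end{proof}

\begin{definition}
Let $j\geq0$, $l\geq1$ and $j+l\leq n+1$. Condition $R(j,l)$ on $\cW$ says that, for all linearly independent $z_1,\dots,z_{j+l}\in V$, the map
\begin{equation}\label{eq:map}
\cW^{\oplus l}\to A\otimes\big(S/(z_1,\dots,z_j)\big)_{m+1},\qquad(w_1,\dots,w_l)\mapsto z_{j+1}w_1+\dots+z_{j+l}w_l,
\end{equation}
has rank at most $q_j(m)+\dots+q_{j+l-1}(m)$. We denote by $\bY_l\subseteq\bG$ the subscheme defined by all conditions $R(j,l')$ with $l'\leq l$. In particular $\bY_0=\bG$.
\end{definition}

The scheme $\bY_l$ is $\GL(V)$-stable, and by Lemma \ref{lem:ext} it is defined by forms of degree at most $l$. Condition $R(j,1)$ says that the restriction of $\cW$ modulo $z_1,\dots,z_j$ has rank at most $q_j(m)$. Condition $R(0,n+1)$ gives Bayer's equations.

\begin{proposition}
$\bH\subseteq\bY_l$ for every $l$.
\end{proposition}

\begin{proof}
Let $\cW\in\bH(A)$. The minors of \eqref{eq:map} depend algebraically on a basis $z_1,\dots,z_{n+1}$ of $V$, so we may take this basis to be general. Then the successive hyperplane sections of the family defined by $\cW$ are flat over $A$. Their ideal sheaves $\cI_i$ on $\PP^{n-i}_A$ are $m$-regular on the closed fibre and fit in exact sequences $0\to\cI_i(-1)\to\cI_i\to\cI_{i+1}\to0$. Hence $N_i=H^0(\cI_i(m+1))$ is free of rank $q_i(m+1)$ and $N_i\to N_{i+1}$ is onto, where $N_{n+1}=0$. The map \eqref{eq:map} factors through $\ker(N_j\to N_{j+l})$, which by \eqref{eq:q} is free of the required rank.
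\end{proof}

\begin{lemma}\label{lem:restr}
Let $l\geq1$ and $\cW\in\bY_l(A)$. Suppose that the image of $W$ in $S/(z_1,\dots,z_j)$ has dimension $q_j(m)$. Then the restriction map on $\cW$ has constant rank and its image is in $\bY_l^{(j)}(A)$. The hypothesis holds for general $z_1,\dots,z_j$.
\end{lemma}

\begin{proof}
The rank is constant by $R(j,1)$. Condition $R(j',l')$ for the image follows from $R(j+j',l')$ for $\cW$. The last assertion follows from Theorem \ref{th:classical}(iii) by induction on $j$.
\end{proof}

\section{Quadrics and cubics}\label{sec:quad}

Lemma \ref{lem:descent} and Proposition \ref{prop:regular} recast results of \cite{ER} in terms of our equations.

\begin{lemma}\label{lem:descent}
Let $\cW\in\bY_2(A)$ and let $z\in V$ be general. Then $\cU=(\cW:z)$ is a free direct summand of $A\otimes S_{m-1}$ of rank $q(m-1)$, and $V\cU\subseteq\cW$. For $z'\notin kz$, the module $z\cW+z'\cW$ is a free direct summand of rank $q_0(m)+q_1(m)$.
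\end{lemma}

\begin{proof}
The kernel of the restriction modulo $z$ is $z\cU$, so the first assertion follows from Lemma \ref{lem:restr} and \eqref{eq:q}. The kernel of $(w,w')\mapsto zw+z'w'$ is isomorphic to $\cU\cap(\cW:z')$, and the same holds over $k$. So the reduction of this map has rank at least $2q(m)-q(m-1)=q_0(m)+q_1(m)$. By $R(0,2)$ the map has constant rank, and its kernel is free of rank $q(m-1)$. Comparing lengths, we get $\cU\subseteq(\cW:z')$.
\end{proof}

\begin{proposition}\label{prop:set}
$\bY_2(k)=\bH(k)$.
\end{proposition}

\begin{proof}
We use induction on $\deg p$, starting from $p=0$. Let $W\in\bY_2(k)$, let $I$ be the saturation of $(W)$, and let $z\in V$ be general. By Lemma \ref{lem:restr} and induction, $S/(W,z)$ has Hilbert polynomial $p_1$. So $S/I$ has Hilbert polynomial $p(t)-c$ for an integer $c$, and $c\geq0$ by Theorem \ref{th:classical}(i). The positive exponents of a Hilbert polynomial are determined by its first difference. Hence $p(t)-c$ has exponents $a_1,\dots,a_{r-c}$, and $I$ is $(m-c)$-regular. We must show that $c=0$, so suppose $c\geq1$.

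Let $U=(W:z)$. By Lemma \ref{lem:descent}, $VU\subseteq W$, so $U\subseteq I_{m-1}$. The spaces $E=I_{m-1}/U$ and $I_m/W$ have dimension $c$, and multiplication by $z$ is an isomorphism between them. For $v\in V$, let $T_v$ be the endomorphism $z^{-1}v$ of $E$.

We claim that the $T_v$ commute. We may assume $c\geq2$. For $0\leq i\leq c-1$, let $E_i$ be the image in $E$ of $z^{c-1-i}I_{m-c+i}$; thus $E_{c-1}=E$. For $f\in I_{m-2}$ we have $T_v[zf]=[vf]$ and $zT_{v'}T_v[zf]=[v'vf]$. Therefore the $T_v$ commute on $E_{c-2}$, and
\[
E_{i+1}=\textstyle\sum_vT_vE_i\qquad(0\leq i\leq c-2).
\]
If $E_{c-2}=E$, the claim follows. Otherwise the chain $0\subseteq E_0\subseteq\dots\subseteq E_{c-1}$ is strictly increasing, so $\dim E_0=1$ and $\dim E_1=2$. The space $V_0=\{v\mid T_vE_0=0\}$ then has codimension $2$ in $V$ and does not contain $z$. For $v\in V_0$ and $i\leq c-2$ we have $T_vE_{i+1}=\sum_{v'}T_{v'}T_vE_i$, so $T_v=0$ by induction on $i$. Thus all the $T_v$ are linear combinations of the identity and one further operator, and the claim follows again.

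Choose a common eigenvector $\chi\in E^*$, with $\chi\circ T_v=\lambda(v)\chi$, and make $k$ an $S$-module through $\lambda$. If $f_i\in I_{m-1}$ and $\sum v_if_i\in W$, then $\sum\lambda(v_i)\chi[f_i]=0$. Since $I$ is $(m-1)$-regular, $\chi$ extends to a non-zero homomorphism $I_{\geq m-1}\to k$ that kills $W$. This is impossible, because $\lambda(z)=1$ and a power of $z$ multiplies $I$ into $(W)$.
\end{proof}

\begin{proposition}\label{prop:regular}
$\bY_2=\bH$ near every point whose saturated ideal $I$ is $(m-1)$-regular. In particular, $\bY_2=\bH$ if $m>r$.
\end{proposition}

\begin{proof}
As $\mathrm{Tor}_1^S(I,k)_{m+1}=0$, the Koszul complex shows that the linear syzygies of $I_m$ are spanned by the elements
\begin{equation}\label{eq:koszul}
v\otimes v'u-v'\otimes vu,\qquad v,v'\in V,\ u\in I_{m-1}.
\end{equation}
Let $\cW\in\bY_2(A)$ lift $I_m$. The module $\cU$ of Lemma \ref{lem:descent} lifts $I_{m-1}$, so these syzygies lift to $\cW$. The last assertion now follows from Proposition \ref{prop:set}.
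\end{proof}

\begin{proposition}\label{prop:cubic}
If $a_r=0$, then $\bY_3=\bH$.
\end{proposition}

\begin{proof}
Let $\cW\in\bY_3(A)$, and denote by a bar the restriction modulo a general $z$. The Gotzmann number of $p_1$ is smaller than $m$, so $\overline\cW\in\bH^{(1)}(A)$ by Proposition \ref{prop:regular}. It suffices to prove
\begin{equation}\label{eq:cap}
V\cW\cap(z)=z\cW.
\end{equation}
Indeed, $(A\otimes S_{m+1})/V\cW$ is then an extension of $(A\otimes\overline S_{m+1})/\overline V\,\overline\cW$ by $(A\otimes S_m)/\cW$. So it is free of rank $p_1(m+1)+p(m)=p(m+1)$.

By Lemma \ref{lem:descent}, $V\cdot(\cW\cap(z))\subseteq z\cW$. Hence lifting to $V\otimes\cW$ and multiplying gives a well-defined surjection from the linear syzygies of $\overline\cW$ onto $(V\cW\cap(z))/z\cW$. If $n=1$ there are no such syzygies. If $n\geq2$, then by \eqref{eq:koszul} and Nakayama's lemma they are generated by syzygies that involve only two linear forms $z',z''$. By bilinearity, we may take these forms to be general.

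By Lemma \ref{lem:descent}, $z'\overline\cW+z''\overline\cW$ is a free direct summand of rank $q_1(m)+q_2(m)$. Lift a basis of it to $z'\cW+z''\cW$. Together with $z\cW$, the lifts generate a free direct summand $N$ of rank $q_0(m)+q_1(m)+q_2(m)$, and $N\cap(z)=z\cW$. Condition $R(0,3)$ gives $z\cW+z'\cW+z''\cW=N$. So all our generators map to zero, which proves \eqref{eq:cap}.
\end{proof}

\section{Tangent spaces}\label{sec:tan}

Let $B=S/L$, so that $T_L\bG=\mathrm{Hom}_k(L_m,B_m)$. For $\phi\in T_L\bG$ we define an ideal of $B$ by
\[
\Ob(\phi)=\Big\{\textstyle\sum f_i\phi(w_i)\ \Big\vert\ f_i\in S,\ w_i\in L_m,\ \sum f_iw_i=0\Big\}.
\]
Then $\phi\in T_L\bH$ if, and only if, $\Ob(\phi)=0$. We say that $\phi$ \emph{descends} if there is a linear map $\psi\colon L_{m-1}\to B_{m-1}$ such that $\phi(vu)=v\psi(u)$ for all $v\in V$ and $u\in L_{m-1}$.

\begin{lemma}\label{lem:tandesc}
Every $\phi\in T_L\bY_2$ descends. If $a_r\geq1$, every $\phi\in T_L\bY_1$ descends.
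\end{lemma}

\begin{proof}
The first assertion is Lemma \ref{lem:descent} for $A=k[\varepsilon]/(\varepsilon^2)$. Let $a_r\geq1$ and $\phi\in T_L\bY_1$. The generators of $L$ involve neither $x_{n-1}$ nor $x_n$, so a linear form $z$ that involves one of these variables is a non-zero-divisor on $B$. Thus $L_m\cap(z)=zL_{m-1}$. By Lemma \ref{lem:restr} this kernel lifts to the deformation given by $\phi$, which means that $\phi(zL_{m-1})\subseteq zB$.

Define $\psi$ by $\phi(x_nu)=x_n\psi(u)$. Fix $u\in L_{m-1}$ and put $\alpha(v)=\phi(vu)-v\psi(u)$. Write $B=C[x_n]$. Let $v\in\langle x_0,\dots,x_{n-1}\rangle$ involve $x_{n-1}$, and write $\alpha(v)=\sum\alpha_ix_n^i$ with $\alpha_i\in C$. For every $c\in k^*$ we have $-c\alpha(v)=\alpha(x_n-cv)\in(x_n-cv)B$, so $\sum c^i\alpha_iv^i=0$. Hence $\alpha_iv^i=0$ for all $i$, and $\alpha(v)=0$. These forms $v$ and $x_n$ span $V$, so $\alpha=0$.
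\end{proof}

From the generators of $L$ we see that $L^{(a_r)}S=L$ and $L^{(a_r+1)}S=L+(g_{\kappa-1})$.

\begin{lemma}\label{lem:tanrestr}
Let $l\geq1$ and $j\in\{a_r,a_r+1\}$. Suppose that $\bY_l^{(j)}$ and $\bH^{(j)}$ have the same tangent space at $L^{(j)}_m$. Then $\Ob(\phi)\subseteq L^{(j)}B$ for every $\phi\in T_L\bY_l$.
\end{lemma}

\begin{proof}
Let $\nu=n-j$, and consider the maps $S\to k[x_0,\dots,x_\nu]$ given by $x_i\mapsto c_ix_\nu$ for $i>\nu$, with $c_i\in k$. Each of them sends $L_m$ onto $L^{(j)}_m$. This is clear for $j=a_r$. For $j=a_r+1$ it holds because $\nu=\kappa$ and $L\supseteq g_{\kappa-1}(x_0,\dots,x_{\kappa-1},x_\kappa^{e_\kappa})$.

By Lemma \ref{lem:restr} and the hypothesis, $\phi$ induces a tangent vector to $\bH^{(j)}$. Syzygies restrict to syzygies, so all these maps send $\Ob(\phi)$ to zero in $k[x_0,\dots,x_\nu]/L^{(j)}$. The generators of $L^{(j)}$ do not involve $x_\nu$, so $B/L^{(j)}B$ is a polynomial ring $C[x_\nu,\dots,x_n]$. An element of this ring that is killed by all the substitutions is zero.
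\end{proof}

\begin{proposition}\label{prop:tangent}
\begin{enumerate}[(i)]
\item If $m>r$ and $a_r\geq1$, then $T_L\bY_1=T_L\bH$.
\item If $m=r$ and no exponent equals $a_r+1$, then every $\phi\in T_L\bY_1$ that descends is in $T_L\bH$.
\item In all cases $T_L\bY_3=T_L\bH$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{lem:tandesc} every $\phi\in T_L\bY_1$ descends, so it respects the syzygies \eqref{eq:koszul}.

\smallskip

(iii) By Proposition \ref{prop:cubic}, $\bY_3^{(a_r)}=\bH^{(a_r)}$. Apply Lemma \ref{lem:tanrestr} with $j=a_r$.

\smallskip

(ii) If $\kappa=0$, then $L_m$ has dimension one and has no syzygies. Let $\kappa\geq1$, so that $e_{\kappa-1}=0$, and put $g=g_{\kappa-1}$. The polynomial $p_{a_r+1}$ is zero or satisfies the hypotheses of (i). Hence Lemma \ref{lem:tanrestr} gives
\begin{equation}\label{eq:ob}
\Ob(\phi)\subseteq gB.
\end{equation}

The ring $B$ embeds in $M=B[x_n^{-1}]$. For $f\in L_t$ with $t\leq m$, put $\Phi(f)=x_n^{t-m}\phi(x_n^{m-t}f)\in M$. Since $\phi$ descends, $\Phi(vf)=v\Phi(f)$ for $v\in V$ and $t<m$. It suffices to show that $\Phi$ extends to an $S$-linear map $L\to M$.

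Let $f_0,\dots,f_\kappa$ be the generators of $L$, in the order of Section \ref{sec:not}. Their syzygies are generated by the pairwise relations $x_if_j=(f_j/g_i)f_i$ for $i<j$. If $\deg f_j<m$, then $\Phi$ respects this relation. Set
\[
(y_0,\dots,y_\kappa)=(x_0,\dots,x_{\kappa-1},x_\kappa^{e_\kappa}),\qquad b_i=\Phi(y_ig).
\]
If $\deg f_j=m$, then $f_j=y_jg$, and the relation to be checked is $y_ib_j=y_jb_i$.

By \eqref{eq:ob}, $y_ib_j\equiv y_jb_i$ modulo $gM$ for all $i,j$. Because $e_{\kappa-1}=0$, the minimal generators of $L+(g)$ involve neither $x_{\kappa-1}$ nor $x_\kappa$. So $y_\kappa$ is a non-zero-divisor on $M/gM$, and $y_{\kappa-1}$ is one on $M/(g,y_\kappa)M$. The congruence for the pair $(\kappa-1,\kappa)$ now gives $b_\kappa\equiv y_\kappa\theta$ for some $\theta\in M$. The congruences for the pairs $(i,\kappa)$ then give $b_i\equiv y_i\theta$ for all $i$. Every $y_j$ annihilates $gM$, so $y_jb_i=y_iy_j\theta=y_ib_j$.
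\end{proof}

\section{Borel-fixed points}\label{sec:borel}

A subspace $W\subseteq S_m$ is \emph{Borel-fixed} if it is stable under the invertible substitutions that send each $x_i$ into $\langle x_0,\dots,x_i\rangle$. It is then spanned by terms, and by continuity it is also stable under the non-invertible substitutions of this form. Let $\bZ$ be the intersection of $\bG$ with the linear span of $\bH$. Thus $\bH\subseteq\bZ\subseteq\bY_1$.

\begin{proposition}\label{prop:borel0}
Let $W\in\bY_1(k)$ be Borel-fixed. Then
\begin{equation}\label{eq:counts}
\dim W\cap k[x_0,\dots,x_i]=q_{n-i}(m)=\dim L_m\cap k[x_0,\dots,x_i]\qquad(0\leq i\leq n).
\end{equation}
If $\pi=0$ or $\pi>m$, then $W\in\bH(k)$.
\end{proposition}

\begin{proof}
The flag $\langle x_n\rangle\subset\langle x_{n-1},x_n\rangle\subset\cdots$ has a dense orbit under the Borel subgroup, so \eqref{eq:counts} follows from Lemma \ref{lem:restr}. If $\pi=0$ or $\pi>m$, then $W$ is strongly stable, and $VW=\bigoplus_ix_i(W\cap k[x_0,\dots,x_i])$ by \cite[Lemma 1.1]{EK}. So $\dim VW=\sum_jq_j(m)=q(m+1)$.
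\end{proof}

The rest of this section is needed only in positive characteristic.

\begin{proposition}\label{prop:borelp}
Suppose that all exponents are positive and that $m<\pi(m-r)$. Then $L_m$ is the only Borel-fixed point of $\bZ$.
\end{proposition}

\begin{proof}
We use induction on $n$. The case $p=0$ is trivial, so let $p\neq0$; then $n\geq2$. By Lemma \ref{lem:reg} all points of $\bH$ are critical, so $\bH$ is reduced. Let $W\in\bZ(k)$ be Borel-fixed. Lemma \ref{lem:ext} with $l=1$ gives the following principle.
\begin{equation}\label{eq:principle}
\text{If a linear map on $S_m$ has rank $\leq\rho$ on every point of $\bH$, it has rank $\leq\rho$ on $W$.}
\end{equation}

We encode a term $x^\alpha$ of degree $m$ in $x_0,\dots,x_i$ by the sequence $t_1\geq\dots\geq t_i$, where $t_j=\alpha_j+\dots+\alpha_i$. We identify this \emph{code} with the term $y_{t_1}\cdots y_{t_i}$ in new variables $y_m>\dots>y_0$. Let $\cC_i(W)$ be the set of codes of the terms of $W\cap k[x_0,\dots,x_i]$. Deleting $t_j$ corresponds to the substitution $x_l\mapsto x_{l-1}$ for $l\geq j$. Hence $\bigcup_i\cC_i(W)$ is closed under taking divisors.

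Put $b=m-r$ and $m_i=m-e_0-\dots-e_{i-1}$. Then $m_1\geq\dots\geq m_{n-1}=m_n=b\geq1$. The set $\cC_i(L_m)$ consists of the sequences that are lexicographically at most $(m_1,\dots,m_i)$, and by \eqref{eq:counts} it has the same cardinality as $\cC_i(W)$. In particular, the set $D$ of values taken by $t_1$ on the terms of $W$ has $m_1+1$ elements. Let $h=\max(m_1-1,b)$.

\smallskip

\noindent\emph{Step 1. There are powers $1=\pi_1\leq\dots\leq\pi_h$ of $\pi$ such that $x_0^{m-\sum\pi_i}v_1^{\pi_1}\cdots v_h^{\pi_h}\in W$ for all $v_i\in V$.}

Let $J(W)\subseteq k[y_0,\dots,y_m]$ be generated by the terms of degree $n-1$ outside $\cC_{n-1}(W)$. The ideal $J(L_m)$ is generated by a lexicographic segment. As $m_{n-1}=m_n$, the terms of degree $n$ outside it are exactly those of $\cC_n(L_m)$. The ideal $J(W)$ does not meet $\cC_n(W)$. By Theorem \ref{th:classical}(i), the terms of degree $n$ outside $J(W)$ are therefore exactly those of $\cC_n(W)$, and the two ideals have the same Hilbert function. Now $J(L_m)$ contains no term in $y_0,\dots,y_h$. Comparing Krull dimensions, we find $d_0<\dots<d_h$ such that $J(W)$ contains no term in $y_{d_0},\dots,y_{d_h}$.

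Let $N=n+h+1$, and let $\widehat W\subseteq k[x_0,\dots,x_N]_m$ be spanned by the terms whose code is not in $J(W)$. Then $\widehat W\cap S\subseteq W$. We claim that $\widehat W$ is Borel-fixed. It suffices to consider the substitutions $x_i\mapsto x_i+cx_{i-1}$. The terms that they produce are obtained by replacing $t_i$ with $t_i-\beta$, where $\binom{t_i-t_{i+1}}{\beta}\neq0$ in $k$ and $t_{N+1}=0$. Choose $n-1$ positions in the code, including $i$, and add the position $i+1$ if $i<N$. The old entries in these positions form an element of $\cC_{n-1}(W)$ or $\cC_n(W)$. As $W$ is Borel-fixed, so do the new entries. Hence no generator of $J(W)$ divides the new code, which proves the claim.

The space $\widehat W$ contains $x_0^{m-d_h}x_{n+1}^{d_h-d_{h-1}}\cdots x_{n+h}^{d_1-d_0}x_N^{d_0}$. For $1\leq i\leq h$, let $\pi_i$ be the largest power of $\pi$ dividing the exponent of $x_{n+i}$. Substituting $x_j\mapsto x_j+x_0$ for $j>n$, we find that $x_0^{m-\sum\pi_i}\prod x_{n+i}^{\pi_i}\in\widehat W$. Now substitute $x_{n+i}\mapsto v_i$ and reorder the $\pi_i$. Finally $\pi_1=1$, because $\sum\pi_i\leq m<\pi b\leq\pi h$.

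\smallskip

\noindent\emph{Step 2. Either all $\pi_i$ equal $1$, or $(\pi_1,\dots,\pi_h)=(1,\dots,1,2)$ and $m_1=h+1\geq3$.}

Substitute $1,t,t^2$ for $x_0,x_1,x_2$, and $0$ for the other variables. By Lemma \ref{lem:critical} and \eqref{eq:principle}, the image of $W$ in $k[t]$ has dimension at most $2m_1+1\leq2h+3$. By Step 1, this bounds the cardinality of the sumset $\sum_i\{0,\pi_i,2\pi_i\}$. If $\pi_h\geq3$, the first and last summands give $9$ elements, and each further summand adds at least $2$. The total is at least $2h+5$, which is too large. So all $\pi_i\leq2$, the sumset is $\{0,1,\dots,2\sum\pi_i\}$, and $\sum\pi_i\leq m_1\leq h+1$.

\smallskip

\noindent\emph{Step 3. $W\supseteq x_0^{e_0+1}S_{m_1-1}$.}

This is clear if all $\pi_i$ equal $1$. In the other case, $W$ contains $x_0^{e_0}w$ for every term $w$ of degree $m_1$ that is not squarefree. Hence $D=\{0,\dots,m_1\}$ and $W=x_0^{e_0}W_1$ with $W_1\subseteq S_{h+1}$. The set $\cN$ of terms of degree $h+1$ outside $W_1$ consists of squarefree terms. It is closed under replacing a variable with an unused variable of larger index.

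Suppose that some element of $\cN$ is divisible by $x_0$. Then $x_i\theta_1\in\cN$ for $i\leq n-h$, where $\theta_1=x_{n-h+1}\cdots x_n$. Since $m_{n-1}<m_1$, we have $x_0^{e_0}x_{n-1}^{m_1}\notin L$, so by \eqref{eq:counts} some element of $\cN$ is prime to $x_n$. Hence $n\geq h+1$, and $\cN$ contains all squarefree terms of degree $h+1$ in the last $h+2$ variables. In particular it contains $x_{n-1}\theta_2$ and $x_n\theta_2$, where $\theta_2=x_{n-h-1}\cdots x_{n-2}$. Let $\theta=\theta_1+\theta_2$. As $h\geq2$, the forms $x_i\theta$ have pairwise disjoint supports, and at least $n-h+3$ of them are outside $W_1$. Since $\theta$ is prime to $x_0$, we get $\dim W\cap(\theta)\leq h-2$.

On the other hand, $W_1$ contains all terms of degree $h+1$ in $x_0,\dots,x_{h-1}$. By \eqref{eq:counts}, $x_0^{e_0}x_{h-1}^{m_1}\in L$, so $m_1=\dots=m_{h-1}$. Thus $x_0^{e_0}x_i\in L$ for $i\leq h-2$. Every critical ideal $I$ therefore satisfies $\dim I_m\cap(\theta)\geq\dim I_{e_0+1}\geq h-1$. This contradicts \eqref{eq:principle} for the map $S_m\to S/(\theta)$.

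\smallskip

\noindent\emph{Step 4. $W=x_0^{e_0}(x_0S_{m_1-1}\oplus W')$ for some $W'\subseteq k[x_1,\dots,x_n]_{m_1}$.}

By Step 3, $D=\{0,\dots,m_1-1,\tau\}$, and we must show that $\tau=m_1$. Otherwise $\tau-1\notin D$. The substitutions $x_i\mapsto x_i+x_0$ then show that, in a term of $W$ with $t_1=\tau$, the exponents of $x_1,\dots,x_n$ are multiples of $\pi$. By \eqref{eq:counts} there are $m_2+1$ such terms in $x_0,x_1,x_2$. So $m\geq\tau\geq\pi m_2\geq\pi b$, against the hypothesis.

\smallskip

\noindent\emph{Step 5. Conclusion.}

Let $\bH'$ be the Hilbert scheme of $\PP^{n-1}$ for the exponents smaller than $n-1$, embedded in degree $m_1$. Grade $\wedge^{q(m)}S_m$ by the degree in $x_0$. By Step 4, the Pl\"ucker vectors of $W$ and $L_m$ are homogeneous of the same degree $\omega$.

Take any point of $\bH$. The top component of its Pl\"ucker vector represents its limit under the scaling of $x_0$, which is again a point of $\bH$. By Lemma \ref{lem:critical}, this limit lies in $fS_{m_1}$ for a form $f$ of degree $e_0$ that is homogeneous in $x_0$. So the top component has degree at most $\omega$, with equality only if the limit has the shape $x_0^{e_0}(x_0S_{m_1-1}\oplus W'')$. In that case a comparison with $L$ in degree $m+1$ shows that $W''\in\bH'(k)$.

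The Pl\"ucker vector of $W$ is a linear combination of such components of degree $\omega$. Hence $W'$ lies in the linear span of $\bH'$. The space $W'$ is Borel-fixed, the Gotzmann number for $\bH'$ is $m_1-b$, and $m_1<\pi b$. By induction $W'$ is a lexicographic segment, so $W=L_m$.
\end{proof}

\section{Equations}\label{sec:eq}

From now on $r\geq1$. Let $\sigma$ be the least integer such that $\bH(k)$ is the set of common zeros in $\bG(k)$ of forms of degree at most $\sigma$. Clearly $\sigma\leq\delta$.

\begin{definition}
The \emph{type} of $(n,p,m)$ is given by the first rule that applies:
\begin{itemize}
\item it is $0$ if $m=r$ and either $r=1$ or $a_r=n-1$;
\item it is $3$ if $m=r$ and some exponent equals $a_r+1$;
\item it is $1$ if $a_r\geq1$, or if $m=r$ and $a_{r-1}=n-1$;
\item it is $2$ otherwise.
\end{itemize}
\end{definition}

We first prove the lower bounds, which hold in every characteristic.

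\begin{proposition}\label{prop:lower}
\begin{enumerate}[(i)]
\item In type $0$ we have $\bH=\bG$. In every other type $\sigma\geq1$.
\item In type $2$ we have $\sigma\geq2$.
\item In type $3$ we have $\delta\geq3$ and $\sigma\geq2$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Type $0$ means that $m=1$ or $q(m)=1$. Then $\dim VW$ is constant on $\bG$, so $\bH=\bG$. Let $m\geq2$ and $q(m)\geq2$. If $q(m)>n$, a space that contains all the powers $x_i^m$ defines the empty scheme, so it is not in $\bH$. If $q(m)\leq n$, a space spanned by such powers has no linear syzygy, whereas $L_m$ has one. So this space is not in $\bH$.

\smallskip

(ii) Here $a_r=0$ and $m\geq2$. Let $I$ be the saturated lexicographic ideal for $p(t)-1$, and let $X$ be its scheme. The hyperplanes of $I_m$ form a linear subspace $\Lambda\subseteq\bG$ of the Pl\"ucker space. It is spanned by the hyperplanes of forms that vanish at a point $P\notin X$, and these are the points $X\cup\{P\}$ of $\bH$. So it suffices to find a point of $\Lambda$ outside $\bH$.

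The ideal $I$ is $(m-1)$-regular, so $I_m\supseteq x_0^{m-1}V$. Equality would give $I=(x_0^{m-1})$, hence $m=r$ and $a_{r-1}=n-1$, which is excluded in type $2$. Thus $x_0^{m-2}x_1^2\in I_m$. Let $W$ be spanned by the terms of $I_m$ other than $w=x_0^{m-1}x_1$. We have $x_1w=x_0\cdot x_0^{m-2}x_1^2$, and $x_iw=x_1\cdot x_0^{m-1}x_i$ for $i\neq1$. So $VW=I_{m+1}$ and $W\notin\bH(k)$.

\smallskip

(iii) Here $m=r$, $\kappa\geq1$ and $e_{\kappa-1}\geq1$. Write $(x,y,z)=(x_{\kappa-1},x_\kappa,x_{\kappa+1})$, $s=e_\kappa$ and $g_{\kappa-1}=\gamma x$. Let $J=(x_0g_0,\dots,x_{\kappa-1}g_{\kappa-1})$, so that $L=J+(\gamma xy^s)$. The spaces
\[
W(F,F')=J_m\oplus\langle\gamma(xF+F')\rangle,\qquad0\neq(F,F')\in k[y,z]_s\oplus k[y,z]_{s+1},
\]
form a linear subspace $\Lambda\subseteq\bG$. For $F\neq0$ we have $J:\gamma xF=(x_0,\dots,x_{\kappa-1})$, so $W(F,0)$ is a critical point of $\bH$.

Let $\varepsilon^2=0$ and $\ell\in k[y,z]_1$. The element $\gamma(x+\varepsilon\ell)F$ is multiplied into $k[\varepsilon]\otimes J$ by $x_0,\dots,x_{\kappa-2}$ and by $x-\varepsilon\ell$. So all linear syzygies of $W(F,0)$ lift, and
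\begin{equation}\label{eq:eps}
W(F,\varepsilon\ell F)\in\bH(k[\varepsilon]).
\end{equation}

We claim that the tensors $F\otimes\ell F$ span $k[y,z]_s\otimes k[y,z]_{s+1}$. After dehomogenizing, they become the polynomials $F(t)F(t')\ell(t')$. Their span is $\Sigma+t'\Sigma$, where $\Sigma$ is the space of symmetric polynomials of degree at most $s$ in each of $t,t'$. The sum is direct, because $t'$ is not a symmetric rational function. So its dimension is $2\binom{s+2}{2}=(s+1)(s+2)$, which proves the claim.

Let a quadric vanish on $\bH$. Write its restriction to $\Lambda$ as $Q(F)+\beta(F,F')+Q'(F')$, with $\beta$ bilinear. By \eqref{eq:eps}, $Q=0$ and $\beta(F,\ell F)=0$; hence $\beta=0$. So the quadric vanishes on $W(y^s,\varepsilon z^{s+1})$. The corresponding vector $\phi\in T_L\bG$ is not tangent to $\bH$: the syzygy $x\cdot\gamma xy^s=y\cdot\gamma x^2y^{s-1}$ gives the non-zero element $\gamma xz^{s+1}$ of $\Ob(\phi)$. Linear equations can be replaced by their multiples of degree two, so $\delta\geq3$.

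Finally, $\bH$ is smooth at $W(F,0)$ by Proposition \ref{prop:criterion}. So a linear form that vanishes on the set $\bH(k)$ vanishes on the points \eqref{eq:eps}, and hence on $\Lambda$. But $\Lambda$ is reduced and has a tangent vector that is not tangent to $\bH$. Thus $\Lambda(k)\not\subseteq\bH(k)$, and $\sigma\geq2$.
\end{proof}

\begin{theorem}\label{th:main}
Let $p(t)$ be as in \eqref{eq:gotz}, let $m\geq r$, and let $l$ be the type of $(n,p,m)$. If $l=1$, assume that
\begin{equation}\label{eq:star}
\pi=0\qquad\text{or}\qquad\pi\cdot\max(1,m-r)>m.
\end{equation}
Then the least degree of equations in the Pl\"ucker coordinates that define $\Hilb$ as a closed subscheme of $\bG$ is
\[
\delta=l.
\]
We have $\Hilb=\bY_l$ if $l\neq1$, and also if $l=1$ and $\pi=0$ or $\pi>m$.

If $l=1$ and \eqref{eq:star} fails, then $\delta\in\{1,2\}$. In every case and in every characteristic, $\sigma=\min(\delta,2)$.
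\end{theorem}

\begin{proof}
Proposition \ref{prop:lower} settles type $0$, and gives $\delta\geq l$ and $\sigma\geq\min(l,2)$. Proposition \ref{prop:set} gives $\sigma\leq2$. We prove the remaining upper bounds in two steps.

\smallskip

\noindent\emph{Step 1. $\bY_3=\bH$ always, and $\bY_2=\bH$ if $l\neq3$.}

By Proposition \ref{prop:regular} we may assume $m=r$. By Propositions \ref{prop:set} and \ref{prop:regular} and Lemma \ref{lem:reg}, the schemes $\bY_2\supseteq\bY_3\supseteq\bH$ can differ only at critical points of $\bH$. So by Proposition \ref{prop:criterion} it suffices to compare the tangent spaces at $L_m$. For $\bY_3$ this is Proposition \ref{prop:tangent}(iii). For $\bY_2$ it is Lemma \ref{lem:tandesc} together with Proposition \ref{prop:tangent}(ii).

\smallskip

\noindent\emph{Step 2. The case $l=1$.}

Either $a_r\geq1$, or $m=r$ and $L=x_0^{r-1}(x_0,\dots,x_{n-1})$. In the second case $q(r-1)=0$, so every tangent vector descends and no point of $\bH$ is $(r-1)$-regular. In both cases, all points of $\bH$ are critical by Lemma \ref{lem:reg}, and $T_L\bY_1=T_L\bH$ by Lemma \ref{lem:tandesc} and Proposition \ref{prop:tangent}.

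By Proposition \ref{prop:criterion}, $\bH$ is smooth and is an open and closed subscheme of $\bY_1$, hence also of $\bZ$. In particular, $\sigma=1$ if, and only if, $\delta=1$. The complement of $\bH$ in $\bY_1$ or in $\bZ$ is projective and $\GL(V)$-stable. If it is not empty, it contains a Borel-fixed point by Borel's fixed point theorem. Thus Proposition \ref{prop:borel0} gives $\bY_1=\bH$ when $\pi=0$ or $\pi>m$. In the remaining cases of \eqref{eq:star} we have $m>r$, hence $a_r\geq1$, and Proposition \ref{prop:borelp} gives $\bZ=\bH$.
\end{proof}

\subsection{Small characteristic}

Condition \eqref{eq:star} cannot be weakened for any pair $(r,m)$.

\begin{proposition}\label{prop:frob}
Let $\pi>0$. If the type is $1$ and $m\geq\pi(m-e_0)$, then $\delta=\sigma=2$. Consequently, if $n\geq3$ and \eqref{eq:star} fails for $(r,m)$, some polynomial with Gotzmann number $r$ has type $1$ and $\delta=2$.
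\end{proposition}

\begin{proof}
Let $m_1=m-e_0$ and $q=q(m)$. Write $L_m=x_0^{e_0}W_1$, where $W_1$ is spanned by terms $w_1,\dots,w_q$ of degree $m_1$. Then $fW_1\in\bH(k)$ for every non-zero $f\in S_{e_0}$. Embed $\wedge^qS_m$ in $S_m^{\otimes q}$ by antisymmetrization, and view tensors as polynomials in $q$ vectors $\xi_1,\dots,\xi_q$. The Pl\"ucker vector of $fW_1$ is $\Delta\prod_jf(\xi_j)$, where $\Delta=\det(w_i(\xi_j))$.

The products $\prod_jf(\xi_j)$ span the symmetric tensors in $S_{e_0}^{\otimes q}$. One such tensor is $\Delta^{\pi-1}\prod_jx_0(\xi_j)^{m-\pi m_1}$. Since $\Delta^\pi=\det(w_i^\pi(\xi_j))$, the space
\[
W=x_0^{m-\pi m_1}\langle w_1^\pi,\dots,w_q^\pi\rangle
\]
lies in the linear span of $\bH(k)$. It has no linear syzygy, whereas $L_m$ has one because $q\geq2$. So $W\notin\bH(k)$ and $\sigma\geq2$.

For the last assertion, take the exponents $(n-1,\dots,n-1)$ if $m>r$, and $(n-1,\dots,n-1,n-3)$ if $m=r$.
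\end{proof}

\begin{remark}
For hypersurfaces of degree $r$ in $\PP^n$, with $n\geq2$, $m>r$ and $\pi>0$, the answer is therefore complete: $\bH$ is a linear section of $\bG$ if, and only if, $m<\pi(m-r)$. The only cases in which we have not determined $\delta$ are those of type $1$ with $\pi\cdot\max(1,m-r)\leq m<\pi(m-e_0)$. There $\delta$ is $1$ or $2$, and $\bH$ is open and closed in a linear section of $\bG$.
\end{remark}

\section{Examples}\label{sec:ex}

Let $\pi=0$, and consider first the minimal embedding $m=r$, for which \cite{BLMR} gives the bound $\deg p(t)+2$. For points, that bound is attained unless $n=1$ or $r=1$. For curves of degree $s$ and arithmetic genus $g$, the exponent $1$ occurs $s$ times and the exponent $0$ occurs $\binom{s-1}{2}-g$ times. So cubics are needed whenever $g<\binom{s-1}{2}$, while linear equations suffice for plane curves. For $\deg p(t)\geq2$ the bound is never attained.

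Table \ref{tab} lists some cases. It shows that $\delta$ may depend on $n$, and that it may either increase or decrease when we pass from $m=r$ to $m=r+1$.

\begin{table}[!ht]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
Hilbert polynomial of & exponents & $\deg p(t)+2$ & $\delta$ for $m=r$ & $\delta$ for $m>r$\\
\hline
two points in $\PP^2$ & $(0,0)$ & 2 & 2 & 2\\
a line and a point in $\PP^2$ & $(1,0)$ & 3 & 3 & 2\\
a conic in $\PP^3$ & $(1,1)$ & 3 & 1 & 1\\
a twisted cubic in $\PP^3$ & $(1,1,1,0)$ & 3 & 3 & 2\\
a plane and a line in $\PP^3$ & $(2,1)$ & 4 & 3 & 1\\
a plane and a point in $\PP^3$ & $(2,0)$ & 4 & 1 & 2\\
a plane and a point in $\PP^4$ & $(2,0)$ & 4 & 2 & 2\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab}The least degree of the equations in characteristic zero.}
\end{table}

\end{document}
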